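\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title[Irreducible sextics with trivial Alexander polynomial]{Fundamental groups of irreducible sextics with trivial Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H30 (14H50, 14J28, 14P25).}

\keywords{Plane sextics; Fundamental group; Zariski pairs; Real $K3$ surfaces.}

\begin{abstract}
The fundamental group of the complement is known for all irreducible non--torus sextics except 34 rigid curves. We prove that it is cyclic for each of these curves, as expected by A.~Degtyarev. It follows that exactly six sets of simple singularities carry a pair of irreducible sextics with trivial Alexander polynomials and non--isomorphic groups. The proof uses no equations: the relations come from real curves on a hyperk\"ahler rotation of the double plane.
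\end{abstract}

\maketitle

\section{Introduction}

Let $C$ and $C'$ be irreducible curves in $\CP^2$ with the same degree and the same set of singularities. They form a \emph{Zariski pair} if $(\CP^2,C)$ and $(\CP^2,C')$ are not homeomorphic (cf.~\cite{A}), and the pair is \emph{Alexander--equivalent} if, nevertheless, their Alexander polynomials agree. Such pairs of sextics were discovered by A.~Degtyarev \cite{D1}. The first explicit one is due to C.~Eyral and M.~Oka \cite{EO}. Its members have the singularities $\bA_9\oplus2\bA_4$, trivial Alexander polynomials, and fundamental groups\footnote{The group of a curve $C$ is $\pi_1(\CP^2\setminus C)$.} $\Z/6\Z$ and $\mathbb{D}_{10}\times(\Z/3\Z)$, where $\mathbb{D}_{2n}$ denotes the dihedral group of order $2n$.

To find all the pairs of this kind, one has to know the group of every irreducible sextic with trivial Alexander polynomial. Most of these groups have been computed since then, see \cite{D4,D5,D6}, and the results are collected and extended in the classification by A.~Akyol and A.~Degtyarev \cite{AD}. That classification leaves open the groups of 2 real curves and of 16 pairs of complex conjugate curves. Equations for them are available \cite{D6,Or}, but the calculations by Zariski--van Kampen's theorem in \cite{D5,D6} rely on the real plane section, which for these curves is either unavailable or insufficient. In \cite{D6}, Degtyarev states that he expects the missing groups to be abelian. The purpose of this paper is to prove it.

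\section{Statement of the results}\label{statement}

All sextics below are irreducible and have only simple singularities. Such a sextic is \emph{maximizing} if its total Milnor number $\mu$ takes the largest possible value, $19$. It is \emph{special} if its group has a quotient $\mathbb{D}_{2n}$ with $n\geq3$. By \cite{D1}, its Alexander polynomial is trivial if and only if it is not of torus type, and this is the case for all non--special sextics.

\begin{theorem}\label{main}
If $C$ is a non--special maximizing sextic whose singularities are all of type $\bA$, then $\pi_1(\CP^2\setminus C)\simeq\Z/6\Z$.
\end{theorem}

Theorem \ref{main} is proved in sections \ref{rotation}--\ref{last}. It covers the 34 curves mentioned above and, combined with the earlier work, gives the following complete answer.

\begin{theorem}\label{complete}
Let $C$ and $C'$ be irreducible sextics with trivial Alexander polynomial and with the same set of simple singularities $\Sigma$.
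\begin{enumerate}
\item The group of $C$ is finite. If $C$ is non--special, this group is $\Z/6\Z$ unless $\Sigma$ is one of
\begin{gather*}
\bE_8\oplus\bA_4\oplus\bA_3\oplus2\bA_2,\quad \bE_7\oplus2\bA_4\oplus2\bA_2,\quad 2\bE_6\oplus\bA_4\oplus\bA_3,\\
2\bD_7\oplus2\bA_2,\quad \bD_7\oplus\bD_4\oplus3\bA_2,\quad 2\bD_4\oplus4\bA_2,\\
2\bA_4\oplus2\bA_3\oplus2\bA_2.
\end{gather*}
\item The groups of $C$ and $C'$ are non--isomorphic if and only if exactly one of the two curves is special. Such pairs exist precisely when $\Sigma$ is one of
\[
4\bA_4,\quad 4\bA_4\oplus\bA_1,\quad \bA_9\oplus2\bA_4,\quad \bA_9\oplus2\bA_4\oplus\bA_1,\quad 2\bA_9,\quad 3\bA_6.
\]
One of the two groups is then $\Z/6\Z$. The other is $\mathbb{D}_{14}\times(\Z/3\Z)$ for $3\bA_6$ and $\mathbb{D}_{10}\times(\Z/3\Z)$ in the five other cases.
\end{enumerate}
\end{theorem}

The existence of the six kinds of pairs and their groups were known (cf.~\cite{D1,EO,AD}). What is new is that both lists are exhaustive. The finiteness in (1) appears as a conjecture in \cite{D5}. Sextics of torus type are not considered here.

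We use the following results, all stated in \cite[\S2]{AD}.
\begin{enumerate}
\item[(K1)] A non--special sextic with $\mu\leq18$ has group $\Z/6\Z$, unless its set of singularities is one of the last four in Theorem \ref{complete}\,(1).
\item[(K2)] A non--special maximizing sextic has group $\Z/6\Z$, unless its set of singularities is one of the first three in Theorem \ref{complete}\,(1) or one of the 14 sets in Table \ref{types}. Each of the latter is realized by $r$ real curves and $c$ pairs of conjugate curves, with $(r,c)$ as in the table. When $(r,c)=(1,1)$, the real curve has group $\Z/6\Z$, except possibly for $\bA_{10}\oplus2\bA_4\oplus\bA_1$.
\item[(K3)] For each of the seven sets in Theorem \ref{complete}\,(1), all non--special sextics have the same finite group.
\item[(K4)] The special non--torus sextics form ten deformation families, all with finite groups. Six of them realize the sets in Theorem \ref{complete}\,(2) and have the non--abelian groups given there; these sets are also realized by non--special sextics. The four others realize $\bA_9\oplus2\bA_4\oplus\bA_2$, $3\bA_6\oplus\bA_1$, $4\bA_4\oplus\bA_2$ and $4\bA_4\oplus2\bA_1$, which do not occur for non--special sextics.
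\end{enumerate}
Theorem \ref{complete} is an immediate consequence of Theorem \ref{main} and (K1)--(K4).

To prove Theorem \ref{main}, we change the complex structure of the double plane so that $C$ becomes the real locus of a $K3$ surface. This device is known in real algebraic geometry as Donaldson's trick (cf.~\cite{Do,DIK}); see also \cite{AET} for torus fibrations of double planes. Half of a real rational curve is then a disc with boundary on $C$, and gives a relation between meridians. Such curves can be found from the lattice alone.

\section{Real curves and relations}\label{rotation}

From now on, $C$ is as in Theorem \ref{main}, with singular points $P_k$ of type $\bA_{N_k-1}$, and $G:=\pi_1(\CP^2\setminus C)$. Loops are composed from left to right, and $x^y:=y^{-1}xy$. Every meridian maps to $1$ in $H_1(\CP^2\setminus C)\simeq\Z/6\Z$.

\subsection*{The local groups}
Near a point $P$ of type $\bA_{N-1}$, the plane is the quotient of $\mathbb{C}^2$ by the dihedral group generated by
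\[
g(z,w)=(\zeta z,\zeta^{-1}w),\qquad \iota(z,w)=(w,z),\qquad \zeta:=e^{2\pi i/N}.
\]
In the coordinates $p=zw$ and $q=z^N+w^N$, the curve is $q^2=4p^N$. It is the image of the $N$ \emph{mirrors} $z=\zeta^kw$. Put $V:=\{|z|>|w|\}$ and take a base point in $V$. Going inside $V$ to the $k$--th mirror defines a meridian $x_k$ of $C$. In a line $p=\mathrm{const}$, the image of $V$ is the complement of the segment joining the two points of $C$, and consecutive mirrors correspond to paths to the two ends of this segment which differ by a half--turn. So, if the mirrors are numbered in the appropriate direction, the local fundamental group is
\[
\mathcal{G}_P=\bigl\langle\, \delta,\ x_k\ (k\in\Z)\mid x_kx_{k+1}=\delta,\ x_{k+N}=x_k\,\bigr\rangle,
\]
where $\delta$ generates the fundamental group of $V/\langle g\rangle$. This is the dihedral Artin group. It is generated by any two consecutive $x_k$'s, we have $x_k^\delta=x_{k+2}$, and the braid relation of length $M$ between $x_0$ and $x_1$ is the relation $x_M=x_0$. For $N\geq3$, the centre is generated by $\delta^N$ if $N$ is odd and by $\delta^{N/2}$ if $N$ is even. We denote by $G_P$ the image of $\mathcal{G}_P$ in $G$.

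\begin{lemma}\label{perturb}
Suppose that, at some singular point, $x_{k+j}=x_k$ holds in $G$ for some $k$ and some $j\not\equiv0\bmod N$. Then $G\simeq\Z/6\Z$.
\end{lemma}

\begin{proof}
Since $x_{k+1}=x_k^{-1}\delta$, the relation holds for all $k$. We may assume $0<j<N$. By \cite{D3}, any perturbation of the singular points of a sextic with simple singularities is realized by a perturbation of the sextic. Let $\tilde C$ be obtained by perturbing $P$ as in $q^2=4p^j(p-\varepsilon)^{N-j}$, keeping the other singularities. By Zariski--van Kampen's theorem, this adds exactly the relations $x_{k+j}=x_k$ to the local group, and hence to $G$. So the group of $\tilde C$ is $G$. In particular, $\tilde C$ is non--special. It has $\mu=18$ and at most five singular points, all of type $\bA$, when $C$ is one of the curves of Table \ref{types}, and then (K1) applies. For the other curves $C$, (K2) applies.
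\end{proof}

An unordered pair of elements of $G$ is said to be of \emph{type} $(P,j)$ if it is conjugate to $\{x_k,x_{k+j}\}$ for some $k$. The types $(P,j)$ and $(P,N-j)$ coincide. If $N$ is odd, conjugation by $\delta$ shows that all pairs of type $(P,j)$ are conjugate to each other.

\begin{lemma}\label{commute}
If $N$ is odd, $j\not\equiv0\bmod N$, and a pair of type $(P,j)$ commutes, then $G\simeq\Z/6\Z$.
\end{lemma}

\begin{proof}
Each $x_k$ commutes with $x_{k\pm j}$. As $\delta=x_{k\pm j}\,x_{k\pm j+1}$, the equality $x_k^\delta=x_{k+2}$ becomes $x_k\,x_{k\pm j+1}=x_{k\pm j+1}\,x_{k+2}$. Using the two signs in turn, we get
\[
x_k\,x_{k+j+1}=x_{k+j+1}\,x_{k+2}=x_{k+2}\,x_{k+j+3}.
\]
Therefore $\delta':=x_kx_{k+j+1}$ does not depend on $k$, and $x_k^{\delta'}=x_{k+2}$. Hence $\lambda:=\delta^{-1}\delta'$ is central in $G_P$, and $x_{k+j}=x_k\lambda$ for all $k$. Now $\delta=x_jx_{j+1}=\delta\lambda^2$, so $x_{2j}=x_0$ and Lemma \ref{perturb} applies.
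\end{proof}

\subsection*{The lattice}
Let $\bar X$ be the double plane branched along $C$, let $\iota$ be the covering involution, and let $X$ be the minimal resolution of $\bar X$. In the $K3$ lattice $\Lambda:=H^2(X;\Z)$, let $h$ be the pull--back of a line, $S$ the sublattice spanned by the exceptional curves, and $T:=(S\oplus\Z h)^\perp$. The lattice $T$ is positive definite of rank 2. The condition that $C$ is irreducible and non--special means that $S\oplus\Z h$ is primitive \cite{D1}.

For the chain $e_1,\ldots,e_{N-1}$ of exceptional curves over a point $P$, let $\varpi_1,\ldots,\varpi_{N-1}$ be the dual basis, and put $\varpi_0:=0$. We identify $S^\vee/S$ with $\prod_k\Z/N_k\Z$ by $\varpi_j\mapsto j$. Let $T^\circ$ be the orthogonal projection of $h^\perp\subset\Lambda$ to $T\otimes\Q$. Each $t\in T^\circ$ has a unique lift to $h^\perp$ of the form
\[
D(t)=t+\sum_k\varpi_{j_k},
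\]
with one term for each singular point. We call $(j_1,j_2,\ldots)\in\prod_k\Z/N_k\Z$ the \emph{code} of $t$. It is additive in $t$, and
\begin{equation}\label{square}
D(t)^2=t^2-\sum_k\frac{j_k(N_k-j_k)}{N_k}.
\end{equation}
Since $\varpi_j$ is a shortest vector of its class, no lift of $t$ has a larger square than $D(t)$.

\subsection*{The rotation}
Fix a primitive vector $t_0\in T^\circ$. The ample class $h$ on the orbifold $\bar X$ contains a unique Ricci--flat K\"ahler form $\omega_I$ (cf.~\cite{KT}). By uniqueness it is $\iota$--invariant. Together with the real and imaginary parts $\omega_J$, $\omega_K$ of a normalized holomorphic 2--form, it defines a hyperk\"ahler structure $(I,J,K)$. The classes of $\omega_J$ and $\omega_K$ span $T\otimes\R$, so we can choose the phase in such a way that $[\omega_J]$ is a positive multiple of $t_0$. As $\iota$ is an isometry and $\iota^*\omega_J=-\omega_J$, it is anti--holomorphic for $J$.

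Let $Y$ be the minimal resolution of $(\bar X,J)$, let $E$ be its exceptional divisor, and let $Y_\R$ be the fixed locus of the real structure $\iota$. Then
\[
\CP^2\setminus C=\bigl(Y\setminus(Y_\R\cup E)\bigr)/\iota,
\]
and $Y_\R\setminus E$ is the smooth part of $C$.

Near $P$, averaging gives $J$--holomorphic coordinates $(u,v)$ on the orbifold chart in which $g$ is linear and $\iota$ is anti--linear. Since $\iota g\iota=g^{-1}$, we can arrange that
\begin{equation}\label{uv}
g(u,v)=(\zeta u,\zeta^{-1}v),\qquad \iota(u,v)=(\bar u,\bar v).
\end{equation}
In particular, every exceptional curve of $Y$ is real and has real points. The group acts on the functions
\begin{equation}\label{zw}
z=u+i\bar v,\qquad w=\bar u+iv
\end{equation}
as on our original coordinates. For $N\geq3$, we may use these functions in place of the original coordinates to describe $\mathcal{G}_P$. Indeed, the two charts differ by an equivariant diffeomorphism, which is equivariantly isotopic to its differential. The latter belongs to the centralizer $\mathrm{GL}(2,\R)$ of the dihedral group, and to its identity component after replacing $v$ by $-v$ if necessary. With $\beta:=uv$ we have $|z|^2-|w|^2=4\,\Im(\beta)$, so that
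\[
V=\{\Im(\beta)>0\}.
\]

At the origin of a chart, $I$ and $J$ are conjugate by a unit quaternion, and the unit quaternions form a connected group commuting with $g$. Hence some orbifold diffeomorphism of $\bar X$, isotopic to the identity, takes $I$ to $J$ near the singular points. It lifts to a diffeomorphism $X\to Y$. Thus $Y$ is a $K3$ surface and $H^2(Y;\Z)=\Lambda$, with the same exceptional classes. Its period is $[\omega_K+i\omega_I]$, so its N\'eron--Severi lattice consists of the elements of $h^\perp$ which project to a multiple $dt_0$ of $t_0$. We call $d$ the \emph{degree}. Integrating $\omega_J$, we see that a curve not contained in $E$ has positive degree. Finally, $\iota^*$ fixes $h$ and acts as $-1$ on $S\oplus T$. So every divisor class is preserved by the conjugation of curves, every smooth rational curve is real, and the Lefschetz formula gives
\begin{equation}\label{euler}
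\chi(Y_\R)=2+1-21=-18.
\end{equation}

We say that $t=dt_0$ ($d\geq1$) is \emph{indecomposable} if $d$ is not a sum of smaller positive integers $d'$ satisfying $D(d't_0)^2\geq-2$. A primitive vector is indecomposable.

\begin{lemma}\label{curves}
Let $t=dt_0$ be indecomposable, with non--zero code.
\begin{enumerate}
\item If $D(t)^2=-2$, then $D(t)$ is the class of a real smooth rational curve in $Y$.
\item If $D(t)^2=0$, then $|D(t)|$ is a real elliptic pencil. Each fibre has exactly one component outside $E$, and this component has multiplicity $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch, $D:=D(t)$ is effective. An irreducible curve of degree $d'>0$ can exist only if $D(d't_0)^2\geq-2$. So each member of $|D|$ is $L+Z$, with $L$ irreducible and $Z\geq0$ supported on $E$. We have $D\cdot Z\geq0$ and
\[
-2\leq L^2=D^2-2\,D\cdot Z+Z^2,
\]
where $Z^2\leq-2$ unless $Z=0$. In case (1) this forces $Z=0$. In case (2) it forces $D\cdot Z=0$, hence $D\cdot L=0$, and $D$ is nef. It is primitive because it has intersection number 1 with an exceptional curve.
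\end{proof}

\subsection*{Relations given by real curves}
Consider a simply connected piece of a real curve in $Y$ whose interior avoids $Y_\R\cup E$, for instance one half $L^+$ of a real rational curve $L$. Its boundary points in $E$ are called \emph{corners}, and the arcs of its boundary in $Y_\R\setminus E$ are called \emph{sides}. Take a base point in the interior. Going to a side through the interior defines a meridian of $C$, which depends only on the side.

\begin{lemma}\label{corner}
Suppose that at a corner the curve meets $E$ transversally, at a smooth point lying on the curve $e_j$ over $P$. If $N\geq3$, the meridians of the two adjacent sides form a pair of type $(P,j)$. If $N=2$, they commute.
\end{lemma}

\begin{proof}
For $N=2$ the local group is abelian. Let $N\geq3$. The functions $\alpha:=u^j/v^{N-j}$ and $\beta$ are real coordinates along $e_j=\{\beta=0\}$, away from $\alpha=0,\infty$. The corner can be one of these two points only if $j=1$ or $N-1$, and we avoid this by replacing $u$ by $u+v^{N-1}$ or $v$ by $v+u^{N-1}$. The curve is then a graph $\alpha=\alpha(\beta)$ with $\alpha(0)\in\R\setminus\{0\}$. Its two halves have the same image in $\CP^2$, so we may take the half $\Im(\beta)>0$, which lifts to $V$. As $\arg\beta$ goes from $0$ to $\pi$, the equality $v^N=\beta^j/\alpha$ shows that $\arg v$ increases by $\pi j/N$. On the mirrors we have $z/w=\bar v/v$. So the two sides lie on mirrors which are $j$ steps apart.
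\end{proof}

Note for later use that the direction of these $j$ steps, from the side $\beta>0$ to the side $\beta<0$, is the same for all $j$.

If $L^+$ has a single corner, then it has a single side, and $x_{k+j}=x_k$ for some $k$. If it has two corners, then it has two sides, and their meridians form a pair which is of both types.

\section{The curves}\label{list}

By \cite{D2}, a non--special maximizing sextic, up to projective equivalence and complex conjugation, is the same thing as an isomorphism class of primitive embeddings $S\oplus\Z h\subset\Lambda$. If the curve is real, the embedding has an automorphism which reverses the orientation of $T$.

Table \ref{types} describes 19 embeddings. Put $\Pi:=\prod_kN_k$. For a basis $t_1,t_2$ of $T^\circ$, the table gives the Gram matrix, in the form $[\Pi\,t_1^2,\ \Pi\,t_1\cdot t_2,\ \Pi\,t_2^2]$, and the codes $(j_k)$ of $t_1$ and $(j'_k)$ of $t_2$.

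\begin{table}[ht]
\caption{\label{types}The curves}
\footnotesize
\begin{tabular}{rlclll}
\hline
 & Singularities & $(r,c)$ & Gram matrix & Code of $t_1$ & Code of $t_2$\\
\hline
1 & $\bA_{14}\oplus\bA_4\oplus\bA_1$ & $(0,3)$ & $[15,0,20]$ & $(9,0,1)$ & $(5,1,0)$\\
2 & & & $[15,0,20]$ & $(12,2,1)$ & $(1,3,0)$\\
3 & & & $[15,0,20]$ & $(12,2,1)$ & $(11,3,0)$\\
4 & $\bA_{13}\oplus\bA_6$ & $(0,2)$ & $[7,0,28]$ & $(11,3)$ & $(10,5)$\\
5 & & & $[7,0,28]$ & $(9,1)$ & $(6,1)$\\
6 & $\bA_{12}\oplus\bA_7$ & $(0,1)$ & $[11,1,19]$ & $(6,1)$ & $(10,3)$\\
7 & $\bA_{10}\oplus\bA_8\oplus\bA_1$ & $(1,1)$ & $[20,8,23]$ & $(4,7,0)$ & $(6,1,1)$\\
8 & $\bA_{12}\oplus\bA_6\oplus\bA_1$ & $(1,1)$ & $[16,-2,23]$ & $(6,1,0)$ & $(9,6,1)$\\
9 & $\bA_{12}\oplus\bA_4\oplus\bA_2\oplus\bA_1$ & $(1,1)$ & $[23,5,35]$ & $(2,2,1,1)$ & $(1,0,1,1)$\\
10 & $\bA_{10}\oplus2\bA_4\oplus\bA_1$ & $(1,1)$ & $[15,5,75]$ & $(5,1,0,1)$ & $(9,2,1,1)$\\
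11 & & & $[20,0,55]$ & $(2,2,2,0)$ & $(0,1,4,1)$\\
12 & $\bA_{10}\oplus\bA_6\oplus\bA_3$ & $(0,1)$ & $[20,-2,31]$ & $(9,2,2)$ & $(9,4,1)$\\
13 & $\bA_{10}\oplus\bA_6\oplus\bA_2\oplus\bA_1$ & $(1,1)$ & $[32,14,35]$ & $(7,1,1,0)$ & $(1,0,1,1)$\\
14 & $\bA_9\oplus\bA_6\oplus\bA_4$ & $(1,1)$ & $[20,0,35]$ & $(6,1,1)$ & $(9,0,3)$\\
15 & $\bA_8\oplus\bA_7\oplus\bA_4$ & $(0,1)$ & $[27,12,32]$ & $(3,7,2)$ & $(8,4,2)$\\
16 & $\bA_8\oplus\bA_6\oplus\bA_4\oplus\bA_1$ & $(1,1)$ & $[11,-4,116]$ & $(1,2,2,1)$ & $(7,5,2,0)$\\
17 & $\bA_{11}\oplus2\bA_4$ & $(2,0)$ & $[20,10,35]$ & $(2,3,2)$ & $(1,3,0)$\\
18 & & & $[20,10,35]$ & $(10,3,2)$ & $(5,3,0)$\\
19 & $\bA_7\oplus2\bA_6$ & $(0,1)$ & $[7,0,112]$ & $(7,5,3)$ & $(0,5,1)$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{cover}
Up to conjugation, Table \ref{types} contains every curve of Theorem \ref{main} whose group is not given by {\rm(K2)}.
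\end{lemma}

\begin{proof}
In each row, one checks that $\det T^\circ=2/\Pi$, that (\ref{square}) is an even integer for $t_1$ and $t_2$, that $t_1\cdot t_2+\sum_kj_kj'_k/N_k$ is an integer, and that the two codes generate $S^\vee/S$. So $S$, $D(t_1)$ and $D(t_2)$ span an even lattice of signature $(2,19)$ with discriminant group of order 2, which glues with $\Z h$ to $\Lambda$. If $h/2+\sigma\in\Lambda$ with $\sigma\in S^\vee$, then $\sigma$ pairs integrally with both codes, so $\sigma\in S$ and $h/2\in\Lambda$, which is absurd. Hence $S\oplus\Z h$ is primitive, and each row defines a curve.

An isomorphism of embeddings acts on the codes by changing signs of entries and permuting entries with the same $N_k$. Thus rows 1--3 are distinguished by the first entry of the code of $\pm t_2$, rows 4 and 5 by that of $\pm t_1$, and rows 17 and 18 by that of the vectors $\pm t_2$, $\pm(t_2-t_1)$ of square $35/300$. Rows 10 and 11 have different lattices $T^\circ$.

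In view of the numbers $(r,c)$, it remains to see that the curves 7, 8, 9, 13, 14 and 16 are not real. Except in row 14, the Gram matrix satisfies $0<2|t_1\cdot t_2|<t_1^2<t_2^2$, so $T^\circ$ has no reflection. In row 14, a reflection sends $t_2-3t_1$, with code $(1,4,0)$, to $\pm(t_2+3t_1)$, with code $\pm(7,3,1)$, so it does not come from an automorphism.
\end{proof}

Table \ref{vectors} lists the vectors that we use. Their squares are computed from (\ref{square}).

\begin{table}[ht]
\caption{\label{vectors}Vectors with $D(t)^2=-2$ and $D(t')^2=0$}
\small
\begin{tabular}{cllll}
\hline
Curve & $t$ & Code of $t$ & $t'$ & Code of $t'$\\
\hline
1 & $2t_1$ & $(3,0,0)$ & &\\
2, 3 & $2t_1-3t_2$ & $(6,0,0)$ & &\\
4 & $t_1-2t_2$ & $(5,0)$ & &\\
5 & $t_1-t_2$ & $(3,0)$ & &\\
6 & $3t_1-t_2$ & $(8,0)$ & &\\
7 & $t_1+2t_2$ & $(5,0,0)$ & &\\
\hline
8 & $t_1+t_2$ & $(2,0,1)$ & &\\
9 & $5t_1-2t_2$ & $(8,0,0,1)$ & &\\
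10 & $5t_1$ & $(3,0,0,1)$ & &\\
\hline
11 & $t_1+2t_2$ & $(2,4,0,0)$ & $5t_1$ & $(10,0,0,0)$\\
12 & $t_2-2t_1$ & $(2,0,1)$ & $3t_1+2t_2$ & $(1,0,0)$\\
13 & $3t_1$ & $(10,3,0,0)$ & $2t_2-5t_1$ & $(0,2,0,0)$\\
14 & $t_2-3t_1$ & $(1,4,0)$ & $5t_1$ & $(0,5,0)$\\
15 & $3(t_1-t_2)$ & $(3,1,0)$ & $4t_1+t_2$ & $(2,0,0)$\\
16 & $4t_1+t_2$ & $(2,6,0,0)$ & $t_2-6t_1$ & $(1,0,0,0)$\\
\hline
17, 18 & & & $5t_1$ & $(\mp2,0,0)$\\
19 & & & $t_2-8t_1$ & $(0,0,5)$\\
\hline
\end{tabular}
\end{table}

All these vectors are indecomposable. Indeed, for those of the form $dt_0$ with $d>1$, one finds $D(d't_0)^2=-4$ for all $0<d'<d$, with the exception of the even values of $d'$ in rows 10 and 15. In these two rows $d$ is odd.

\section{Fundamental groups of the curves 1--16}\label{first}

\subsection*{The curves 1--7}
By Lemma \ref{curves}, $D(t)$ is a real rational curve which meets $E$ transversally at a single point, necessarily real. Its half has one corner, so $G\simeq\Z/6\Z$ by Lemmas \ref{corner} and \ref{perturb}.

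\subsection*{The curves 8--10}
Here the half of $D(t)$ has two corners, one over a point with $N=13$ or $11$ and one over the node. By Lemmas \ref{corner} and \ref{commute}, $G\simeq\Z/6\Z$.

\subsection*{The curves 11--16}
The code of $t'$ has a single non--zero entry, equal to $\pm j$ with $j=1$ or $2$, at a point $P$ with $N$ odd. Reversing the chain if necessary, we may assume that the pencil $|D(t')|$ has the section $e_n$, where $n:=N-j\geq5$. All the other exceptional curves are contained in fibres. A Kodaira fibre remains connected when a component of multiplicity 1 is removed. So, by Lemma \ref{curves}, the chain $e_1,\ldots,e_{n-1}$ and one more curve $L$ form a fibre of type $\mathrm{I}_n$. The section meets this fibre on $e_{n-1}$, and $L$ meets $E$ only on $e_1$ and $e_{n-1}$. The half $L^+$ shows that
\begin{equation}\label{self}
\text{the pairs of type $(P,1)$ and $(P,j+1)$ are conjugate in $G$.}
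\end{equation}

Now we use the rotation defined by $t$. In each of the six rows, the code of $t$ has two non--zero entries: $\pm(j+1)$ at $P$, and $\pm1$ at a point $Q$ of type $\bA_{M-1}$ with $M$ prime to $N$. The half of $D(t)$ shows that a pair of type $(P,j+1)$ is also of type $(Q,1)$, and therefore satisfies the braid relation of length $M$. By (\ref{self}), the same is true of the pair $\{x_0,x_1\}$ at $P$. Thus $x_M=x_0$, and $G\simeq\Z/6\Z$ by Lemma \ref{perturb}.

\section{Fundamental groups of the curves 17--19}\label{last}

For these curves we need relations which hold exactly, not only up to conjugation. We obtain them by following the real fibres of the pencil $f\colon Y\to\CP^1$ defined by $D(t')$.

\subsection*{The singular fibres}
As above, we may assume that the section is $e_n$, with $n=N-2$, over a point $P$. Here $N=12$ for the curves 17 and 18, and $N=7$ for the curve 19. The chain $e_1,\ldots,e_{n-1}$ and the chains over the two other singular points lie in three fibres of types $\mathrm{I}_{10},\mathrm{I}_5,\mathrm{I}_5$, respectively $\mathrm{I}_5,\mathrm{I}_8,\mathrm{I}_7$. All their components and nodes are real, and we call them \emph{split}. They contribute $20$ to $\chi(Y)=24$ and $-20$ to $\chi(Y_\R)$. There is also a fibre $e_{N-1}+L'$, whose contribution to $\chi(Y_\R)$ is minus the number of real points of $e_{N-1}\cap L'$. By (\ref{euler}), this fibre must be of type $\mathrm{I}_2$ with non--real nodes, and the remaining singular fibres are two real fibres of type $\mathrm{I}_1$ whose nodes are isolated real points.

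The real part of a smooth real fibre has one or two components, according to the sign of the discriminant. This number changes exactly when we cross a fibre $\mathrm{I}_m$ with $m$ odd.

\begin{lemma}\label{order}
The cyclic order of the singular fibres on $\mathbb{RP}^1$ is
\[
\mathrm{I}_{10},\mathrm{I}_1,\mathrm{I}_5,\mathrm{I}_2,\mathrm{I}_5,\mathrm{I}_1\quad(N=12),\qquad
\mathrm{I}_7,\mathrm{I}_1,\mathrm{I}_5,\mathrm{I}_2,\mathrm{I}_8,\mathrm{I}_1\quad(N=7).
\]
If $N=7$, the real fibres next to $\mathrm{I}_2$ have two real components.
\end{lemma}

\begin{proof}
The $j$--invariant has degree 24 and six poles. By the Riemann--Hurwitz formula, it is an unramified covering of the modular orbifold (cf.~\cite{MP}). So the periods map one half of $\CP^1$ onto an ideal hexagon in the upper half--plane. Its vertices are the vanishing cycles, and its width at a vertex $\mathrm{I}_m$ is $m/2$. The two ends of a side are the eigenvectors of $\iota$ on the homology of the corresponding fibres. Their determinant is 1 if these fibres have two real components, and 2 otherwise. The vanishing cycle is anti--invariant at the split fibres and invariant at the three others. Hence the two kinds of fibres alternate.

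Let $d\in\{1,2\}$ be the determinant for the two sides ending at $\mathrm{I}_2$. Placing this vertex at $\infty$, we see that its two neighbours have determinant $d^2$. In the same way, the neighbours of a vertex $\mathrm{I}_1$ have determinant 1. Now place at $\infty$ the vertex $\mathrm{I}_m$ opposite to $\mathrm{I}_2$. The two other split vertices are integers at distance $d^2$, and each vertex $\mathrm{I}_1$ is at distance $2$ or $1/2$ from its finite neighbour. Adding up, we find $m\in\{4,7,10\}$ if $d=1$, and $m\in\{10,13,16\}$ if $d=2$. The lemma follows.
\end{proof}

\subsection*{Relations at the singular fibres}
For a real regular value $s$, let $W_s$ be the image of $f^{-1}(s)\setminus Y_\R$ in $\CP^2\setminus C$. It is an annulus if the fibre has two real components, and a M\"obius band otherwise. Its boundary has one corner, on the section $e_n$. Take the base point in $W_s$ near this corner. Let $\theta$ be the loop parallel to the boundary circle through the corner, and let $\gamma$ be the core of $W_s$, so that $\theta=\gamma$ for an annulus and $\theta=\gamma^2$ for a M\"obius band. For an annulus, let $y$ be the meridian of the second boundary circle.

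The fibres $\mathrm{I}_n$ (containing $e_{n-1}$) and $\mathrm{I}_2$ cut $\mathbb{RP}^1$ into two arcs $R_-$ and $R_+$. When $s$ moves along either arc, the base point stays in the image of $V$, so the meridians $x_k$ at $P$ are carried along. The elements $\theta$, $\gamma$ and $y$ are constant between two singular fibres.

\begin{lemma}\label{rules}
The arcs $R_\pm$ can be labelled, their base points joined inside $V$, the $x_k$'s numbered and $\theta$ oriented, so that the following holds. The loop $\theta$ leaves the corner along a side with meridian $a$, where $a=x_0$ on $R_-$ and $a=x_{-1}$ on $R_+$, and
\[
x_0^\theta=x_{-2}\ \text{ on }R_-,\qquad x_{-1}^\theta=x_1\ \text{ on }R_+.
\]
\begin{enumerate}
\item Next to $\mathrm{I}_n$, write $\gamma_\pm$ for the core on $R_\pm$. If $W_s$ is an annulus, then $y=x_1$ on $R_-$ and $y=x_{-2}$ on $R_+$. If it is a M\"obius band, then $x_0^{\gamma_-}=x_1$, respectively $x_{-1}^{\gamma_+}=x_{-2}$. For $N=12$, we have $\gamma_-\gamma_+^{-1}=\delta^{6m-1}$ for some $m\in\Z$.
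\item Across a fibre $\mathrm{I}_1$, the loop $\theta$ does not change, and the core of the M\"obius band is $y^{\pm1}$. In particular $\theta=y^{\pm2}$.
\item Suppose $W_s$ is an annulus on one side of one of the two other split fibres $\mathrm{I}_M$. Then $a$ and $y$ satisfy the braid relation of length $M$. On the other side the core is $\lambda\gamma$, with $\lambda\in\langle a,y\rangle$. If $M$ is odd, conjugation by $\lambda$ exchanges $a$ and $y$. If $M$ is even, it fixes them, and $y$ is the same on both sides.
\item Next to $\mathrm{I}_2$, we have $\theta=x_0^2\,\delta^{-1}$ on $R_-$ and $\theta=x_{-1}^{-2}\,\delta$ on $R_+$. If $W_s$ is an annulus, the pair $(\theta,y)$ on $R_-$ is conjugate to the pair $(\theta^{\pm1},y)$ on $R_+$ by an element of $G_P$.
\end{enumerate}
\end{lemma}

We first derive $G\simeq\Z/6\Z$ from Lemma \ref{rules}, whose proof closes the section.

\subsection*{The curves 17 and 18, with annuli next to $\mathrm{I}_{10}$}
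By (1) and (2), we have $\gamma_-=x_1^{\pm2}$ and $\gamma_+=x_{-2}^{\pm2}$. Since $\gamma_-\gamma_+^{-1}$ maps to $-2$ in $\Z/6\Z$, necessarily $\gamma_-=x_1^2$ and $\gamma_+=x_{-2}^{-2}$. Then $x_{-2}=x_1^{-2}x_0x_1^2$, and
\[
\delta^{6m-1}=x_1^2\,x_{-2}^2=x_0^2\,x_1^2=\delta\cdot\delta^{x_1}.
\]
Hence $(\delta^3)^{x_1}=\delta^{18m-6}$, which is central in $G_P$. So $\delta^3$ is central in $G_P$, that is, $x_6=x_0$, and Lemma \ref{perturb} applies.

\subsection*{The curves 17 and 18, with M\"obius bands next to $\mathrm{I}_{10}$}
Let $b$ and $\hat b$ be the meridians $y$ on the intervals between $\mathrm{I}_1$ and $\mathrm{I}_5$ in $R_-$ and $R_+$ respectively. Put $a:=x_0$ and $\hat a:=x_{-1}$. By (1), (2) and the same argument in $\Z/6\Z$, we have $\gamma_-=b^{-1}$ and $\gamma_+=\hat b$. Therefore
\begin{equation}\label{m1}
\delta=\hat aa=abab^{-1},\qquad x_{-2}=\hat a^{\hat b},\qquad \hat bb=\delta^{1-6m}.
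\end{equation}
It follows that $\langle a,b\rangle$ and $\langle\hat a,\hat b\rangle$ both contain $G_P$ and are the same group $H$. We write $\equiv$ for equality modulo the centre of $H$.

By (3), the element $\Delta:=ababa=babab$ exchanges $a$ and $b$. We have $\Delta^2=(ba)^5\equiv1$ and $\lambda\equiv\Delta$. So, next to $\mathrm{I}_2$ on $R_-$, we find $\theta\equiv(\Delta b^{-2})^2\equiv a^{-2}b^{-2}$. In the same way $\theta\equiv\hat a^2\hat b^2$ on $R_+$. Comparing with (4), we get
\begin{equation}\label{m2}
\delta\equiv b^2a^4,\qquad \delta\equiv\hat a^4\hat b^2.
\end{equation}
By (\ref{m1}), $\Delta=\delta b^2a$. So the elements $b^2$, $\Delta$ and $b=a^\Delta$ belong to $G_P$ modulo the centre, and consequently $\delta^6\equiv1$. Moreover $\Delta=b\Delta a^{-1}\equiv b^3a^4b^2$. Now $\hat b\equiv\delta b^{-1}=\Delta a^{-1}b^{-3}$, and
\begin{equation}\label{m3}
\hat b^2\equiv b^{-1}a^{-4}b^{-3}\equiv b\Delta^{-1}\equiv\Delta a.
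\end{equation}
On the other hand, $\hat b^2\equiv\hat a^{-3}a$ by (\ref{m1}) and (\ref{m2}). Hence $\hat a^{-3}\equiv\Delta$ and $\hat a^6\equiv1$. As $\hat b$ is conjugate to $\hat a$ in $H$, also $\hat b^6\equiv1$. But $\hat b^4\equiv ba$ by (\ref{m3}), so $(ba)^3\equiv1$. Combined with $(ba)^5\equiv1$, this shows that $ba$ is central. Thus $H$ is abelian, $x_1=bab^{-1}=x_0$, and Lemma \ref{perturb} applies.

\subsection*{The curve 19}
By Lemma \ref{order}, one of the arcs $R_\pm$ contains no singular fibre. The substitution $x_k\mapsto x_{-1-k}^{-1}$, $\delta\mapsto\delta^{-1}$, together with the inversion of $a$ and $y$, exchanges the formulas for the two arcs. So we may assume that this arc is $R_-$. On it, $W_s$ is an annulus, $y=x_1$ and $\theta=x_0^2\delta^{-1}$.

Starting from $\mathrm{I}_2$ on $R_+$, we cross $\mathrm{I}_8$ and then reach a fibre $\mathrm{I}_1$. By (3) and (2), the elements $\theta$ and $y$ next to $\mathrm{I}_2$ on $R_+$ satisfy $\lambda\theta=y^{\pm2}$, where $\lambda$ commutes with $x_{-1}$ and $y$. Then $\lambda$ commutes with $\theta=x_{-1}^{-2}\delta$ too, and hence with all of $G_P$. Returning to $R_-$ by (4), we obtain
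\begin{equation}\label{s1}
x_0^2\,\delta^{-1}\equiv x_1^{\pm2},
\end{equation}
where $\equiv$ now means equality modulo the centre of $G_P$.

Put $\rho:=\delta^4$. Then $\rho^7\equiv1$, $\rho^2\equiv\delta$ and $x_1=x_0^\rho$, so that $x_0x_1=\delta$ gives $(x_0\rho^{-1})^2\equiv1$. Thus $\tau:=x_0^2\rho^{-1}=(x_0\rho^{-1})\rho(x_0\rho^{-1})$ is conjugate to $\rho$ modulo the centre, and (\ref{s1}) reads $\tau\rho^{-1}\equiv(\rho^{-1}\tau\rho^2)^{\pm1}$. That is,
\[
\tau^{-1}\rho\,\tau\equiv\rho^3\qquad\text{or}\qquad\rho^2\tau\rho^{-2}\equiv\tau^{-1}.
\]
Iterating seven times, we get $\rho\equiv\rho^{3^7}\equiv\rho^3$ in the first case and $\tau\equiv\tau^{-1}$ in the second. In both cases $\delta\equiv\rho^2\equiv1$. Hence $x_2=x_0$, and Lemma \ref{perturb} applies.

With Lemma \ref{cover} and section \ref{first}, this proves Theorem \ref{main}, subject to Lemma \ref{rules}.

\begin{proof}[Proof of Lemma \ref{rules}]
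Next to a split fibre with non--exceptional component $L$, the surface $W_s$ consists of a small displacement of $L^+$, with its two corners on the chain cut off, and of a band joining these corners. The band lies in a small ball around the corresponding singular point of $C$. Up to a small isotopy, only the band changes when $s$ crosses the singular value.

(1) Let $\mathrm{I}_n=f^{-1}(0)$. The band has three corners: its two ends, at $L\cap e_1$ and $L\cap e_{n-1}$, and the corner on the section $e_n$. Near $e_{n-1}$, the real meromorphic function $\kappa:=\beta/f$ has divisor $e_n-L$. So $\kappa$ is a coordinate on $e_{n-1}$ and on the neighbouring part of $f^{-1}(s)$, where $\beta=s\kappa$. Hence the part of the band which contains the last two corners, and the side between them, lifts to $V$.

By the proof of Lemma \ref{corner}, we can number the $x_k$'s so that the sides at $L\cap e_{n-1}$ have meridians $x_1$ and $x_n$. One of these sides leads to the corner on $e_n$. Along it $\kappa$ has a fixed sign, so the sign of $\beta$ changes with that of $s$. It is therefore the side $x_n$ for one sign of $s$, which defines $R_-$, and the side $x_1$ for the other. At the corner on $e_n$ the mirrors are $n$ steps apart, in the same direction. So the third side, which runs from this corner to $L\cap e_1$, has meridian $x_0$ on $R_-$ and $x_{n+1}$ on $R_+$. We let $\theta$ start along this side. As $x_n=x_{-2}$ and $x_{n+1}=x_{-1}$, we obtain the displayed formulas for $\theta$. They persist along $R_\pm$, because the two sides at the corner stay on the same mirrors.

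Seen through the band, the meridians at $L\cap e_1$ are $x_0,x_1$ on $R_-$ and $x_{n+1},x_n$ on $R_+$. The bigon $L^+$ joins these two sides to the two sides at $L\cap e_{n-1}$. If it closes up the side which avoids the section, then $W_s$ is an annulus and this side is its second boundary circle. Otherwise $W_s$ is a M\"obius band. This gives the formulas for $y$ and $\gamma_\pm$.

If $n$ is even, $W_s$ is of the same kind for both signs of $s$. In either case, the sides of $L^+$ at $L\cap e_1$ which are seen as $x_0,x_1$ through the first band are seen as $x_n,x_{n+1}$, in this order, through the second. The loop $\gamma_-\gamma_+^{-1}$ is formed by the two bands. So it is an element of $\mathcal{G}_P$ which conjugates $(x_0,x_1)$ to $(x_n,x_{n+1})$, that is, the product of $\delta^{n/2}$ and a central element. For $N=12$ it has the form $\delta^{6m-1}$.

(2) In suitable real coordinates near the node, $f=\xi^2+\eta^2$. The direction of $(\Im(\xi),\Im(\eta))$ is a homotopy equivalence from $(\mathbb{C}^2\setminus\R^2)/\iota$ to $\mathbb{RP}^1$. The fundamental group is generated by the meridian $y$ of the small real circle which exists for $s>0$. For $s<0$, the core is $i\sqrt{-s}\,(\cos\varphi,\sin\varphi)$ with $0\leq\varphi\leq\pi$, which is also a generator. Away from the node, $W_s$ varies by an isotopy.

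(3) The section meets $L$, so the base point lies in $L^+$. The side $a$ leads to a corner of $L^+$ on an end of the chain over a point $Q$. By Lemma \ref{corner}, the meridians $a$ and $y$ at this corner are consecutive generators of the local group of $Q$. If $\gamma'$ is the new core, the loop $\lambda:=\gamma'\gamma^{-1}$ is formed by the two bands and so belongs to $\langle a,y\rangle$. The two bands join the sides at the two corners in the same way if $M$ is even, and in opposite ways if $M$ is odd. The assertion follows.

(4) Here $\theta$ runs along the real circle of $e_{N-1}$, inside the small ball around $P$. The function $\alpha:=v/u^{N-1}$ is a coordinate on $e_{N-1}$, equal to $\infty$ on $e_n$, and $u^N=\beta/\alpha$ is a local equation of $e_{N-1}$. Near $e_{N-1}$, the surface $W_s$ lies in the region where $\beta\neq0$ and $\Im(\alpha)$ has a fixed sign. The fundamental group of this region is infinite cyclic. It is generated by $\theta$, because $\theta$ surrounds exactly one of the two points of $L'\cap e_{N-1}$. The part $\Im(\beta)>0$ of the region is contractible, lifts to $V$ and contains the base point.

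So $\theta^{\pm1}$ is represented by the path on which $\alpha$ is a small imaginary constant and $u=|u|e^{i\varphi}$, with $|u|$ constant. Here $\varphi$ increases by $2\pi/N$, starting from a value where $\Im(\beta)$ is maximal. By (\ref{zw}),
\[
\frac zw=e^{2i\varphi}\,\frac{1+i\bar\beta/|u|^2}{1+i\beta/|u|^2}=e^{2i\varphi}\bigl(1\pm\varepsilon\cos N\varphi+O(\varepsilon^2)\bigr)
\]
for a small $\varepsilon>0$. Thus $z/w$ starts just outside an $N$--th root of unity, passes just inside the next one, and ends just outside the following one. This path differs from a path in $V$ representing $\delta^{\pm1}$ by one turn around a mirror, that is, by some $x_k^{\pm2}$. Moreover $q^2-4p^N=w^{2N}\bigl((z/w)^N-1\bigr)^2$ has winding number $-2+2=0$ along it. Hence $\theta=x_k^2\delta^{-1}$ or $\theta=x_k^{-2}\delta$ in $\mathcal{G}_P$, for some $k$.

On $R_-$, the relation $x_0^\theta=x_{-2}$ holds in $\mathcal{G}_P$, since the whole boundary circle lies in the ball. As $N>4$, the dihedral quotient of $\mathcal{G}_P$ excludes the second form. Then $x_k^2$ commutes with $x_0^2$. The function $z/w$ sends the elements $x_l^2$ to the standard generators of the fundamental group of $\CP^1$ minus the $N$--th roots of unity, and no two of these commute. So $x_k=x_0$. The same argument gives $\theta=x_{-1}^{-2}\delta$ on $R_+$.

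Finally, if $W_s$ is an annulus, then $L'$ has real points. For $s$ on either side of $\mathrm{I}_2$, the annulus retracts onto a displacement of the punctured half of $L'$, which carries both $\theta^{\pm1}$ and $y$. The two paths from the base points to the puncture lie in the ball around $P$, so they differ by an element of $G_P$.
\end{proof}

\end{document}
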